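\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PSP}{\textsc{Pspace}}
\newcommand{\EXP}{\textsc{Exptime}}

\title{A Complexity Classification of Coalgebraic $\mu$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability in the coalgebraic $\mu$-calculus is in \EXP{} under mild conditions on the modal operators. We determine when this bound is tight, and what replaces it otherwise. The answer depends on two invariants: the numbers of obligations carried by the largest and by the second largest successor in a minimal one-step model. They divide all monotone coalgebraic $\mu$-calculi of bounded arity with one-step satisfiability in NP into four classes, in which satisfiability is respectively NP-complete, in $\Pi^p_2$, in \PSP{}, and provably outside P. Lower bounds show that the boundaries are exact under explicit complexity assumptions. For monads with finitely many compatible modalities we obtain a trichotomy that needs no such assumptions: satisfiability is in $\Pi^p_2$, \PSP-complete or \EXP-hard. As applications, the probabilistic $\mu$-calculus is \EXP-complete with any single threshold strictly between $0$ and $1$, whereas coalition logic with fixpoints drops to $\Pi^p_2$ once the empty and the grand coalition are removed.
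\end{abstract}

\section{Introduction}

Fixpoint operators usually raise the complexity of a modal logic. Satisfiability is \PSP-complete for $K$ \cite{Lad} and \EXP-complete for the modal $\mu$-calculus \cite{FL,EJ}, and the same pair of bounds reappears for graded, probabilistic and coalitional modalities. The coalgebraic $\mu$-calculus of C\^irstea, Kupke and Pattinson \cite{CKP} explains the upper bounds in this pattern. It treats the type of models as a parameter, and derives membership in \EXP{} from conditions on a single transition step.

The lower bounds have no comparable explanation. They are proved one logic at a time by embedding Kripke semantics, and already \cite{CKP} leaves their validity open for one of its five examples. Nor can they hold in general: the linear-time $\mu$-calculus is coalgebraic, and is only \PSP-complete \cite{Var88}. Here we show that the complexity of a coalgebraic $\mu$-calculus can be read off its one-step logic in both directions.

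To satisfy a set of modal formulas, a state has to distribute their arguments over its successors. Among the minimal ways of doing so for sets of size $n$, let $w(n)$ be the largest number of formulas served by one successor, and let $b(n)$ be the largest number served by each of two different successors. We call $w$ the \emph{width} and $b$ the \emph{branching width}. Our main result (Theorem~\ref{thm:main}) is the following classification. It applies to all monotone operators of bounded arity whose one-step problem is in NP, and to formulas of arbitrary alternation depth, guarded or not.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
One-step logic & Satisfiability & Instance\\ \hline
$w$ bounded, $b\le1$ & NP-complete & no modalities\\
$w$ bounded, $b\not\le1$ & in $\Pi^p_2$, NP- and coNP-hard & proper coalitions\\
$w$ unbounded, $b$ bounded & in \PSP{}, hard for NL in time $O(n^5)$ & linear time\\
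$b$ unbounded & hard for P in time $O(n^5)$, so not in P & Kripke frames\\ \hline
\end{tabular}
\end{center}
The fixed exponent in the last two rows yields exact criteria for membership in the polynomial hierarchy and in \PSP{}, under assumptions stated in Corollary~\ref{cor:exact}. It turns into ordinary \PSP- and \EXP-hardness when the invariants grow polynomially and have efficiently constructible witnesses. Slower growth does occur, but we show that it is excluded for monads, the semantic basis of coalgebraic dynamic logics. There we obtain an unconditional trichotomy (Theorem~\ref{thm:monad}). Branching width also governs the logic without fixpoints, which has the polynomial model property if and only if $b$ is bounded.

We start from a satisfiability game played on minimal one-step models. If $b$ is bounded, then $\exists$ never offers more than one large successor. The large positions form paths, which we contract into single moves. This leaves polynomially many positions, each with boundedly many traces, and we show that $\forall$ needs only polynomial memory to win on them. For the lower bounds, minimality forces each large successor to exist in every model, so that it can be made to carry a machine configuration. One such successor simulates nondeterminism, and two simulate alternation.

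\medskip\noindent\textbf{Related Work.}
The generic \EXP{} bound of \cite{CKP} has been freed from tableau rules and guardedness by Hausmann and Schr\"oder \cite{HS24}. Our first game is a variant of those in \cite{FLV,HS24}. Without fixpoints, generic \PSP{} bounds are due to Schr\"oder and Pattinson \cite{SP08,SP09}, and Vardi \cite{Var89} showed that neighbourhood logics without aggregation are in NP. The closest predecessor of our upper bounds is the NP bound for the alternation-free monotone $\mu$-calculus \cite{HS20}, which already uses a game with polynomially many positions for $\exists$. Gor\'in and Schr\"oder \cite{GS} give tractability criteria for conjunctive fragments. We are not aware of an earlier classification for full coalgebraic $\mu$-calculi. In form, ours resembles Grohe's theorem on homomorphism problems \cite{Gro}. We borrow greedy selection of runs from \cite{MS}, a hard family of games from \cite{CHP}, and the near-unanimity argument from \cite{BP}.

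\section{The Coalgebraic $\mu$-Calculus}

We fix a set $\Lambda$ of modal operators, coded as nonempty strings, whose arities are at most some constant $r$. The set $\Lambda^\pm$ contains in addition a dual $\bar\heartsuit$ of each $\heartsuit\in\Lambda$. Formulas are given by
\[ A,B::=\top\mid\bot\mid p\mid\bar p\mid A\land B\mid A\lor B\mid\heartsuit(A_1,\dots,A_m)\mid\mu p.A\mid\nu p.A, \]
where $\heartsuit\in\Lambda^\pm$ and bound variables are not negated. We rename bound variables apart from each other and from the free ones. The \emph{size} of a formula is its number of symbols, with modal operators weighted by the length of their codes.

A \emph{structure} is a set functor $T$ together with, for each $m$-ary $\heartsuit\in\Lambda$, maps $\sem\heartsuit_X:\Pow(X)^m\to\Pow(TX)$ that are monotone and natural in $X$. Duals are interpreted by complementing the arguments and the result. Monotonicity and naturality give, for every $f:X\to Y$,
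\begin{equation}\label{eq:transfer}
t\in\sem\heartsuit_X(U_1,\dots,U_m)\text{ and }f[U_i]\subseteq U_i'\text{ for all }i\quad\Longrightarrow\quad Tf(t)\in\sem\heartsuit_Y(U_1',\dots,U_m').
\end{equation}
A \emph{model} is a coalgebra $\gamma:X\to TX$ with a valuation. A state $x$ satisfies $\heartsuit(A_1,\dots,A_m)$ if $\gamma(x)\in\sem\heartsuit_X(\sem{A_1},\dots,\sem{A_m})$, and the other connectives have their usual meaning. We write $\Sat(T)$ for the satisfiability problem. We assume $T1\ne\emptyset$, as otherwise all models are empty. In particular, $\Sat(T)$ is NP-hard.

\begin{exa}\label{ex:logics}
The powerset functor with $\Box$ and $\Diamond$ gives the modal $\mu$-calculus, and the identity functor gives the linear-time $\mu$-calculus. The functor $\Mon$ of upward closed families of subsets, with $\sem\Box(U)=\{\alpha\mid U\in\alpha\}$, gives the monotone $\mu$-calculus. Finitely supported distributions interpret the operators $\langle a\rangle$, ``with probability at least $a$''. Game frames over a fixed finite set $N$ of agents interpret the operators $[C]$, ``coalition $C\subseteq N$ can enforce'' \cite{Pau}. Details can be found in \cite{CKP}.
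\end{exa}

We use the standard \emph{model-checking game}, played by $\exists$ and $\forall$ on pairs of a node of the syntax tree and a state. Each $\mu$-node has an odd and each $\nu$-node an even priority, larger than the priorities in its body. All other nodes have priority $0$. Player $\exists$ chooses disjuncts and $\forall$ chooses conjuncts. A binder moves to its body, and a bound variable to its binder. At a literal or constant, $\exists$ wins iff it is true. At $(\heartsuit(A_1,\dots,A_m),x)$, she chooses sets $U_i$ with $\gamma(x)\in\sem\heartsuit(U_1,\dots,U_m)$, and $\forall$ moves to some $(A_i,y)$ with $y\in U_i$. A player who cannot move loses, and $\exists$ wins an infinite play iff the largest priority seen infinitely often is even.

A state $x$ satisfies $\varphi$ iff $\exists$ wins from $(\varphi,x)$, and she has one positional strategy that wins on her whole winning region. See \cite{CKP} and, for unguarded formulas, \cite{HS24}. We also use that finite games in which one player has a Rabin objective are determined, and that this player wins positionally whenever he wins \cite{Zie}.

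\section{Width and Branching Width}

A \emph{modal sequent} $\Gamma$ is a finite set of formulas $\heartsuit(p_1,\dots,p_m)$ in which no variable occurs twice. Its size is the total length of the codes of its operators. For a valuation $U$ of its variables in a set $X$, we let $\sem\Gamma_U\subseteq TX$ be the intersection of the sets $\sem\heartsuit_X(U_{p_1},\dots,U_{p_m})$. The \emph{type} of $x\in X$ is $\{p\mid x\in U_p\}$.

\begin{defi}
A \emph{face} of $\Gamma$ is a set of its variables. The \emph{width} of a face is the number of formulas of $\Gamma$ that have a variable in it. A set $\Theta$ of faces \emph{supports} $\Gamma$ if $\sem\Gamma_U\subseteq T\Theta$ is nonempty for the valuation $U_p=\{\theta\in\Theta\mid p\in\theta\}$. A support $\Theta$ is \emph{minimal} if, for every $\theta\in\Theta$, the set
\[ \Theta^{-\theta}=(\Theta\setminus\{\theta\})\cup\{\theta\setminus\{p\}\mid p\in\theta\} \]
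is not a support. The \emph{one-step problem} asks, given $\Gamma$ and a list $\Theta$, whether $\Theta$ supports $\Gamma$.
\end{defi}

We write $\Theta\preceq\Theta'$ if every face of $\Theta$ is contained in a face of $\Theta'$.

\begin{lem}\label{lem:support}
If $\sem\Gamma_U\ne\emptyset$ and every type is contained in a face of $\Theta$, then $\Theta$ supports $\Gamma$. In particular, supports are upward closed under $\preceq$. Every support lies above a minimal one.
\end{lem}
\begin{proof}
Map each point to a face containing its type and apply \eqref{eq:transfer}. For the last claim, choose below the given support one that is an antichain and has a downward closure of least size.
\end{proof}

\begin{defi}
Consider all minimal supports of modal sequents of size at most $n$. The \emph{width} $w(n)$ is the largest width of a face in such a support. The \emph{branching width} $b(n)$ is the largest $k$ such that one of them has two faces of width at least $k$. Both default to $0$.
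\end{defi}

\begin{exa}\label{ex:width}
\begin{enumerate}
\item Over Kripke frames, $\{\Diamond q_0,\Diamond q_1,\Box p_1,\dots,\Box p_k\}$ has a minimal support with the two faces $\{q_e,p_1,\dots,p_k\}$, $e=0,1$. So $w$ and $b$ grow linearly.
\item For the identity functor, a minimal support is a single face containing all variables. So $w$ grows linearly and $b=0$.
\item For $\Mon$, the best candidate for an element of $\sem\Gamma_U$ is the family generated by the sets $U_p$ with $\Box p\in\Gamma$. Hence $\Theta$ supports $\Gamma$ iff $\{p,q\}$ lies in a face whenever $\Box p,\Diamond q\in\Gamma$. So $w(n)=b(n)=2$ for large $n$.
\item Let $\Mon^c\subseteq\Mon$ consist of the families that are empty or have nonempty intersection. This models beliefs that are jointly consistent but cannot be aggregated. Supports now need, in addition, a face containing all boxed variables, if there are any. So $w$ grows linearly and $b\le2$.
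\end{enumerate}
\end{exa}

\section{The Satisfiability Game}

We fix a formula $\varphi$ of size $n$ with priorities at most $d\le2n$. Priorities along paths will be recorded in matrices whose entries are priorities or undefined. A \emph{trace} through a sequence $M_0M_1\dots$ of matrices is a sequence of indices $G_0G_1\dots$ such that all $M_i(G_i,G_{i+1})$ are defined. It is \emph{bad} if the limit superior of these entries is odd. We order priorities by the preference of $\forall$:
\[ \dots\sqsubset4\sqsubset2\sqsubset0\sqsubset1\sqsubset3\sqsubset\dots \]
The ordinary maximum is $\sqsubseteq$-monotone in both arguments. Moreover, a bounded sequence with odd limit superior keeps this property when its entries are increased along $\sqsubseteq$.

The \emph{product} $MM'$ has as entry $(G,G'')$ the $\sqsubseteq$-largest defined value $\max(M(G,G'),M'(G',G''))$, if there is one. By the two observations just made, replacing consecutive finite blocks by their products does not affect the existence of a bad trace. A matrix is \emph{full} if every column has a defined entry. Traces through full matrices extend backwards, so for these, deleting a finite prefix does not affect the existence of a bad trace either.

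We give each modal node $G$ of $\varphi$ one fresh variable per argument, and say that $G$ \emph{owns} these variables. Sets of modal nodes thereby become modal sequents of size at most $n$. A dummy node owns one more variable $p_0$, whose argument is $\varphi$. A \emph{position} is a set $\theta$ of such variables. We write $\own(\theta)$ for the set of their owners, so that the width of $\theta$ is $|\own(\theta)|$.

A \emph{resolution} $\xi$ selects a disjunct at each disjunction node. A \emph{local walk} follows the moves of the model-checking game that leave the state unchanged, and obeys $\xi$. We call $\xi$ \emph{admissible} at $\theta$ if the local walks from the arguments of the variables in $\theta$ reach neither $\bot$, nor two complementary literals, nor a closed walk whose largest priority is odd. Let $\Gamma(\theta,\xi)$ be the set of modal nodes that they reach.

For a face $\theta'$ of $\Gamma(\theta,\xi)$ we define a full matrix $M(\theta,\xi,\theta')$, indexed by $\own(\theta)\times\own(\theta')$. To obtain its entry $(G,G')$, take all local walks to $G'$ from arguments of variables in $\theta$ owned by $G$, record the largest priority on each, and select the $\sqsubseteq$-largest of these values. This can be done in polynomial time.

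\begin{defi}
Fix $\ell\ge k\ge1$ with $k\ge b(n)$ and $\ell\ge w(n)$. Positions of width at most $k$ are \emph{narrow}, and the others are \emph{wide}. A \emph{move} at $\theta$ is a pair $(\xi,\Theta)$, where $\xi$ is admissible at $\theta$ and $\Theta$ is a support of $\Gamma(\theta,\xi)$ that has at most one wide face and no face of width above $\ell$.

The \emph{satisfiability game} $\G$ starts at $\{p_0\}$. At $\theta$, player $\exists$ chooses a move $(\xi,\Theta)$, and $\forall$ chooses the next position $\theta'\in\Theta$. A player who cannot move loses. An infinite play is won by $\exists$ iff its sequence of matrices $M(\theta,\xi,\theta')$ has no bad trace.
\end{defi}

\begin{thm}\label{thm:game}
The formula $\varphi$ is satisfiable iff $\exists$ wins $\G$.
\end{thm}
\begin{proof}
Suppose that $\varphi$ holds in some model, and let $\sigma$ be a positional winning strategy in the model-checking game. In $\G$, player $\exists$ maintains a state $x$ at which the arguments of all variables in the current position $\theta$ are winning. She takes for $\xi$ the choices of $\sigma$ at $x$. This resolution is admissible because $\sigma$ is winning. At the nodes of $\Gamma=\Gamma(\theta,\xi)$, the strategy $\sigma$ chooses sets $U_p$ with $\gamma(x)\in\sem\Gamma_U$. By Lemma~\ref{lem:support} there is a minimal support $\Theta$ below the set of types of $U$. The pair $(\xi,\Theta)$ is a move by the choice of $k$ and $\ell$. Any answer $\theta'$ is contained in the type of some state, with which $\exists$ continues. Every matrix entry is realised by a local walk, so every trace lifts to a $\sigma$-play with the same limit superior. Hence no trace is bad.

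Conversely, take as states the finite plays $\pi$ that follow a winning strategy in $\G$ and end in a position $\theta$. Let $(\xi,\Theta)$ be the move prescribed at $\pi$, let $t\in T\Theta$ witness that $\Theta$ is a support, and let $f(\theta')$ be the extension of $\pi$ by this move and $\theta'$. Put $\gamma(\pi)=Tf(t)$, and make true at $\pi$ exactly the positive literals reached by local walks from $\theta$.

In the model-checking game, $\exists$ follows $\xi$ at $\pi$ and chooses the sets $U_p=\{f(\theta')\mid p\in\theta'\in\Theta\}$, which is legal by \eqref{eq:transfer}. By admissibility she wins all finite plays and all plays that eventually stay in one state. In any other play, the largest priorities between consecutive modal nodes are $\sqsubseteq$-below the entries along a trace of a play of $\G$ that follows her strategy. That trace is not bad, so she wins again.
\end{proof}

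\section{The Contracted Game}

We now eliminate the wide positions. To solve the resulting game we need to detect bad traces among boundedly many threads, with memory that is polynomial in the number of priorities. Determinisation procedures that work directly on parity automata are known \cite{SV}. We include a short one that exhibits the required bound.

\begin{lem}\label{lem:det}
There is a deterministic automaton with $(k+d)^{O(k^2)}$ states and a Rabin condition on transitions that accepts a sequence of $k\times k$ matrices iff it has a bad trace. It can be constructed in time $(k+d)^{O(k^2)}$.
\end{lem}
\begin{proof}
We first prune the traces to a forest, and then search the forest for a bad branch.

\emph{Pruning.} For a finite trace $\tau$, let $I_q$ be the set of steps at which it has priority $q$. Put
\[ v_q(\tau)=\sum_{i\in I_q}2^{-i}\quad\text{for odd }q,\qquad v_q(\tau)=-\sum_{i\in I_q}2^{i}\quad\text{for even }q. \]
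Note that $v_q(\tau)$ determines $I_q$. We compare traces of equal length by the lexicographic order on $(v_d,\dots,v_0)$. Initially, all traces of length $0$ are selected. For each index reachable in $i+1$ steps, we select the largest extension ending there of a selected trace of length $i$, breaking ties by a fixed order on indices. The selected traces form a forest with at most $k$ nodes per level.

The selection needs little memory. For each pair of current traces we store either ``tie'', or the largest $q$ at which their values $v_q$ differ together with the larger trace. Suppose that the two traces are extended by priorities $a,a'$. If $a=a'$, the record is unchanged. Otherwise let $m=\max(a,a')$. If the record is a tie, or $m>q$, or $m=q$ is even, then the new record is $m$, and the extension with priority $m$ is the larger one iff $m$ is odd. In the remaining cases the record is unchanged. Two extensions of the same trace start from a tie. This uses at most $(2d+3)^{k^2}$ states.

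We claim that if there is a bad trace, then the forest has a bad branch. Let the trace have limit superior $q_0$, and let $\tau_i$ be the selected trace ending at its $i$-th index. Then $\tau_{i+1}$ is at least as large as $\tau_i$ extended by the next step of the bad trace. So the vector $(v_d,\dots,v_{q_0})(\tau_i)$ is eventually nondecreasing, and it increases infinitely often. Let $q\ge q_0$ be largest such that $v_q(\tau_i)$ is not eventually constant. This sequence is eventually nondecreasing. Hence $q$ is odd, since for even $q$ the values are nonpositive integers.

By K\"onig's lemma there is a branch $\beta$ each of whose prefixes is a prefix of infinitely many $\tau_i$. Priorities above $q$ occur finitely often on $\beta$, as their sets of occurrences on $\tau_i$ stabilise. Suppose that $q$ also occurs finitely often on $\beta$, with total value $v$. Then for every $\varepsilon>0$, infinitely many $i$ satisfy $v\le v_q(\tau_i)\le v+\varepsilon$. An eventually nondecreasing sequence with this property is eventually constant, a contradiction. So $\beta$ is bad.

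\emph{Searching.} Add a common root, using edges of priority $0$. At each time consider the tree of ancestors of the current level. Cutting it at the root and at its branching nodes divides it into fewer than $2k$ \emph{segments}. The automaton stores the tree of segments with the indices at its leaves. For each segment it stores the largest priority and a name from $\{1,\dots,4k\}$. This multiplies the number of states by $(k+d)^{O(k)}$.

After one step, every segment is a concatenation of old segments and possibly a new edge. It inherits the name of its topmost old segment and, if it is longer than that segment, \emph{reports} the largest priority of the remainder. A segment consisting only of a new edge receives an unused name. Names that are not inherited are \emph{killed}. The automaton accepts if some name is killed finitely often and makes infinitely many reports, with odd limit superior. This is a Rabin condition, with one pair for each name and odd priority.

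The reports of a name that is never killed again are the maxima of consecutive blocks of one branch, so acceptance implies that there is a bad branch. Conversely, let $\beta$ be a bad branch. There are at most $k$ infinite branches. Take the edge of $\beta$ just after the last node at which another infinite branch leaves it, or its first edge if there is no such node. From some time on, this edge is the top edge of a segment whose name is never killed. All subtrees that leave $\beta$ below it are finite, so the segment eventually absorbs every later edge of $\beta$. Its reports therefore have the same limit superior as $\beta$.
\end{proof}

\begin{defi}
A \emph{spine} from a narrow position $\theta^0$ is a sequence of moves $(\xi_i,\Theta_i)$ at positions $\theta^i$, where $\theta^{i+1}$ is the wide face of $\Theta_i$. It ends exactly when $\Theta_i$ has no wide face. If it is infinite, we require that it has no bad trace.

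An \emph{exit} of $\theta^0$ is a pair $(M,\theta')$ of a narrow position $\theta'$ and a full matrix indexed by $\own(\theta^0)\times\own(\theta')$. The exits of a spine are the pairs $(M,\theta')$ where $\theta'\in\Theta_i$ is narrow and $M$ is the product of the matrices along $\theta^0,\dots,\theta^i,\theta'$. A set of exits is \emph{feasible} at $\theta^0$ if it contains all exits of some spine.

The \emph{contracted game} $\HH$ starts at $\{p_0\}$. At a narrow position, $\exists$ chooses a feasible set, and $\forall$ chooses an element $(M,\theta')$ of it and moves to $\theta'$. The winning conditions are those of $\G$.
\end{defi}

As arities are bounded, there are $n^{O(k)}$ narrow positions and $n^{O(k^2)}$ exits.

\begin{lem}\label{lem:contract}
Player $\exists$ wins $\G$ iff she wins $\HH$.
\end{lem}
\begin{proof}
Given a winning strategy in $\HH$, she follows in $\G$ a spine for the prescribed feasible set until $\forall$ chooses a narrow face, and then repeats. An infinite play either stays on one spine from some point on, or contracts to a play of $\HH$ by taking products. In neither case is there a bad trace.

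Given a winning strategy in $\G$ and a history ending in a narrow position, let $\forall$ choose the wide face for as long as there is one. The resulting moves form a spine, because all matrices are full, so that a bad trace on the spine would extend to one on the whole play. In $\HH$ she plays the set of its exits. Every resulting play is the contraction of a play that follows her strategy in $\G$.
\end{proof}

\begin{lem}\label{lem:feasible}
If the one-step problem is in \PSP{}, then feasibility can be decided in space $n^{O(k^2)}$. If it is in NP and $\ell$ is constant, then feasibility is in NP.
\end{lem}
\begin{proof}
Given $\theta^0$ and a set $E$ of exits, consider the graph whose vertices are pairs $(\theta,P)$ of a position and a matrix indexed by $\own(\theta^0)\times\own(\theta)$. The initial vertex is $\theta^0$ with the unit matrix, which is $0$ on the diagonal and undefined elsewhere. A move $(\xi,\Theta)$ at $\theta$ is \emph{allowed} at $(\theta,P)$ if $(P\,M(\theta,\xi,\theta'),\theta')\in E$ for all narrow $\theta'\in\Theta$. An allowed move with a wide face $\theta'$ gives an edge to $(\theta',PM)$ labelled by $M=M(\theta,\xi,\theta')$. An allowed move without a wide face makes the vertex \emph{terminal}.

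The set $E$ is feasible iff a terminal vertex is reachable, or some infinite path from the initial vertex has no bad trace. By Ramsey's theorem, every infinite path splits into a prefix and closed walks at one vertex that all have the same product $Q$. So the second case holds iff some reachable vertex lies on a nonempty closed walk whose product $Q$ is such that $Q^\omega$ has no bad trace. This last condition says that the weighted graph $Q$ has no closed walk with odd maximum, and it can be checked in polynomial time.

Vertices and products have polynomial size, and moves have size $n^{O(k)}$. We can therefore guess the walks step by step, and Savitch's theorem gives the first claim. For constant $\ell$ there are only polynomially many vertices and products. A shortest witness then has polynomial length, and we guess it together with certificates for its supports.
\end{proof}

\begin{thm}\label{thm:upper}
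\begin{enumerate}
\item Suppose that the one-step problem is in \PSP{} and $b(n)\le k(n)$, where $k(n)\ge1$ is computable in time polynomial in $n$. Then $\Sat(T)$ is decidable in space $n^{O(k(n)^2)}$.
\item If the one-step problem is in NP and $w$ is bounded, then $\Sat(T)\in\Pi^p_2$.
\item If in addition $b\le1$, then $\Sat(T)\in\mathrm{NP}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:game} and Lemma~\ref{lem:contract} it suffices to solve $\HH$. We pad matrices with undefined entries and run the automaton of Lemma~\ref{lem:det}, with transition function $\delta$, alongside the game. A \emph{refutation} consists of a set $S$ of pairs $(\theta,z)$ of a narrow position and an automaton state, containing the initial pair, and of a set $R(\theta,z)$ of exits of $\theta$ for each $(\theta,z)\in S$, such that
\begin{itemize}
\item[(a)] each $(M,\theta')\in R(\theta,z)$ leads to a pair $(\theta',\delta(z,M))\in S$;
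\item[(b)] every infinite path from the initial pair along these edges is accepted;
\item[(c)] the complement of $R(\theta,z)$ is not feasible at $\theta$.
\end{itemize}
Supersets of feasible sets are feasible. So by (c), every feasible set meets $R(\theta,z)$, and a refutation gives a winning strategy for $\forall$.

Conversely, suppose that $\exists$ does not win. In the product of $\HH$ with the automaton, $\forall$ has a Rabin objective, so he has a positional winning strategy. Let $S$ consist of the pairs reachable under this strategy, and let $R(\theta,z)$ collect its answers to all feasible sets at $(\theta,z)$. Condition (a) is clear. Every path as in (b) comes from a play that follows the strategy. If (c) failed, the answer to the complement of $R(\theta,z)$ would belong both to that set and to its complement.

A refutation has size $n^{O(k^2)}$. Conditions (a) and (b) can be checked in time polynomial in this size, the latter by an emptiness test for a Streett automaton. For (1), we take $\ell=\max(n,k)$, enumerate the candidates, and check (c) by Lemma~\ref{lem:feasible}. For (2), we take $k=\ell$ constant. Refutations then have polynomial size and (c) is in coNP, so unsatisfiability is in $\Sigma^p_2$.

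For (3), we take $k=1$ and $\ell$ constant. An exit now carries a single priority, unless it leads to the empty position, which is never left again. Giving the latter exits priority $0$ makes $\HH$ a parity game. We guess a positional strategy for $\exists$, that is, one set of exits for each position that it reaches, with certificates of feasibility. We then check that no reachable cycle has an odd maximum.
\end{proof}

\section{Channels}

We turn to lower bounds. The following notion isolates what we need from a minimal support, and it will also be useful when minimal supports are hard to describe.

\begin{defi}
Let $D=\{0\}$ or $D=\{0,1\}$, and let $k\ge1$. A \emph{channel of width $k$} consists of a modal sequent $\Gamma$, a support $\Theta$, distinct faces $\Delta_e\in\Theta$ for $e\in D$, and nonempty sets $\Delta_{e,1},\dots,\Delta_{e,k}\subseteq\Delta_e$. For each $e$ we require that no formula of $\Gamma$ meets $\Delta_{e,j}$ for two values of $j$, and that
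\begin{equation}\label{eq:channel}
(\Theta\setminus\{\Delta_e\})\cup\{\Delta_e\setminus\Delta_{e,j}\mid j\le k\}
\end{equation}
does not support $\Gamma$. The channel is a \emph{pipe} if $D=\{0\}$ and a \emph{fork} if $D=\{0,1\}$.
\end{defi}

A minimal support with a face of width at least $k$ yields a pipe of width $k$: take for the $\Delta_{e,j}$ singletons from different formulas. In the same way, two such faces yield a fork. Given a channel, we fix pairwise contradictory satisfiable propositional formulas $f_\theta$ for $\theta\in\Theta$, in variables that are not used elsewhere.

\begin{lem}\label{lem:force}
Let $x$ be a state of a model, and suppose that $\gamma(x)\in\sem\Gamma_U$, where $U_p\subseteq\bigcup_{\theta\ni p}\sem{f_\theta}$ for all $p$. Then for each $e\in D$ there is a state satisfying $f_{\Delta_e}$ whose type meets every $\Delta_{e,j}$.
\end{lem}
\begin{proof}
A nonempty type is contained in the unique $\theta$ for which its state satisfies $f_\theta$. If the claim failed for $e$, every type would be contained in a member of \eqref{eq:channel}. This set would then be a support by Lemma~\ref{lem:support}.
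\end{proof}

We use a channel to pass a configuration to the successors of a state, one block per formula. A \emph{register game} has configurations $c=(c_1,\dots,c_k)$ with $c_j\in\{0,1\}^m$, an initial configuration $c^0$, and Boolean circuits $\Step_e(c,c')$ for $e\in D$. It is \emph{safe} if $c^0$ lies in a set $W$ such that for all $c\in W$ and $e\in D$ there is $c'\in W$ with $\Step_e(c,c')$.

\begin{prop}\label{prop:simulate}
Given a channel of width $k$ and a register game with circuits of size $s$, one can construct a guarded formula with a single $\nu$ and no $\mu$ that is satisfiable iff the game is safe. Its size is $O(C\,4^m(s+m))$, where $C$ is polynomial in the size of the channel, and the construction takes time linear in this bound up to a logarithmic factor.
\end{prop}
\begin{proof}
We use tuples $\mathbf x$ and $\mathbf y$ of $km$ propositional variables for the present and the previous configuration. We write $\Step_e(\mathbf y,\mathbf x)$ for a propositional encoding of the circuit, with one auxiliary variable per gate. For $u=(u_e)_{e\in D}$ with $u_e\in\{0,1\}^m$, and for a variable $p$ of $\Gamma$, put
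\[ A^u_p=\bigvee_{\theta\in\Theta,\ p\in\theta}(f_\theta\land B^u_{\theta,p}),\qquad
B^u_{\theta,p}=\begin{cases}Z\land\Step_e(\mathbf y,\mathbf x)\land(\mathbf y_j=u_e)&\text{if }\theta=\Delta_e,\ p\in\Delta_{e,j},\\ \top&\text{otherwise.}\end{cases} \]
For $G\in\Gamma$, let $G^u$ result from substituting $A^u_p$ for each $p$. Let $J_G$ be the set of pairs $(e,j)$ such that $G$ meets $\Delta_{e,j}$. It contains at most one pair for each $e$. The formula is
\[ (\mathbf x=c^0)\land\nu Z.\bigwedge_{G\in\Gamma}\bigvee_u\Bigl(G^u\land\bigwedge_{(e,j)\in J_G}(\mathbf x_j=u_e)\Bigr). \]

Suppose that it has a model, and interpret $Z$ by the greatest fixpoint. Take a state in $Z$ with configuration $c$. Choose a true disjunct $u$ for each $G$, and let $U_p=\sem{A^u_p}$ for the variables $p$ of $G$. For each $e$, Lemma~\ref{lem:force} gives a state that lies in $Z$, satisfies $\Step_e(\mathbf y,\mathbf x)$, and has $\mathbf y_j=c_j$ for all $j$. So the configurations of the states in $Z$ form a set $W$ as required.

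Conversely, let $W$ witness safety. Take as states all triples $(\theta,c',c)$ of a face in $\Theta$ and two configurations. At such a state we make $f_\theta$ true, put $\mathbf y=c'$ and $\mathbf x=c$, and give the auxiliary variables the values of their gates. Let $t\in T\Theta$ witness that $\Theta$ is a support. We put $\gamma(\theta,c',c)=Tg(t)$ with $g(\vartheta)=(\vartheta,c,c_\vartheta)$. Here $c_\vartheta$ is a $\Step_e$-successor of $c$ in $W$ if $c\in W$ and $\vartheta=\Delta_e$, and is arbitrary otherwise. For each $G$ choose $u$ with $u_e=c_j$ for $(e,j)\in J_G$. By \eqref{eq:transfer}, the states with $c\in W$ form a postfixpoint, so the formula is satisfied.
\end{proof}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item If there are pipes (forks) of every width, then every language in NL (in P) reduces to $\Sat(T)$ in time $O(n^5)$.
\item If pipes (forks) of width $k$ can be constructed in time polynomial in $k$, then $\Sat(T)$ is \PSP-hard (\EXP-hard). If they merely exist with polynomial size, the same holds under polynomial-time reductions with polynomial advice.
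\end{enumerate}
\end{thm}
\begin{proof}
Recall that P is alternating logarithmic space and \EXP{} is alternating polynomial space \cite{CKS}. Take a space-bounded machine that halts on all paths and branches in two, and fix an input of length $n$. At a universal configuration, $\Step_e$ leads to the $e$-th successor. At an existential one, it leads to either successor. It loops at accepting configurations and has no transition at rejecting ones. The resulting register game is safe iff the machine accepts. For nondeterministic machines, $D=\{0\}$ suffices.

For (1), configurations have at most $k\lceil\log n\rceil$ bits, where $k$ depends only on the machine. We fix a channel of width $k$ and take $m=\lceil\log n\rceil$. The circuits, with the input built in, have size $O(n^2)$, so Proposition~\ref{prop:simulate} takes time $O(n^4\log n)$. For (2), we take $m=1$ and $k$ polynomial in $n$. The channel is either constructed or supplied as advice.
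\end{proof}

Forks of width two carry no long configuration, but they do carry two independent traces.

\begin{prop}\label{prop:conp}
If $b(n)\ge2$ for some $n$, then $\Sat(T)$ is coNP-hard.
\end{prop}
\begin{proof}
We use games with two parity conditions, following \cite{CHP}. At a vertex $v$, player $\forall$ chooses $e\in\{0,1\}$, and $\exists$ chooses a vertex in $\Next_e(v)$. She wins if the limits superior of two priority maps $\Omega_1,\Omega_2$ are both even.

Given a 3-CNF in variables $a_1,a_2,\dots$, let $\exists$ repeatedly choose a clause, in which $\forall$ selects a literal by two binary choices. Put $\Omega_1(a_i)=\Omega_2(\bar a_i)=2i+1$ and $\Omega_1(\bar a_i)=\Omega_2(a_i)=2i+2$, and give the other vertices priority $0$. Then $\exists$ wins a play iff the highest recurring variable recurs with both signs. If the CNF is satisfiable, $\forall$ wins by selecting true literals. Otherwise each of his positional strategies selects complementary literals in two clauses, and $\exists$ defeats it by alternating between them. His objective is a Rabin condition, so she wins. Thus deciding whether $\exists$ wins from a given vertex $v_0$ is coNP-hard.

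Now fix a minimal support with two faces $\Delta_0,\Delta_1$ of width at least $2$. As a graph with two edges is bipartite, we can partition $\Gamma$ into $\Gamma_1$ and $\Gamma_2$ so that each $\Delta_e$ contains a variable $p_{e,j}$ of $\Gamma_j$ for $j=1,2$. This gives a fork with $\Delta_{e,j}=\{p_{e,j}\}$. We encode vertices by propositional variables $\mathbf x$. Define $A^v_p$ and $G^v$ as before, now with
\[ B^v_{\theta,p}=(\mathbf x\in\Next_e(v))\land Z_{j,\Omega_j(v)}\qquad\text{if }\theta=\Delta_e\text{ and }p=p_{e,j}, \]
and $B^v_{\theta,p}=\top$ otherwise. Let $h$ be the largest priority, and let $\eta_i$ be $\mu$ for odd $i$ and $\nu$ for even $i$. Consider $(\mathbf x=v_0)\land\psi_1\land\psi_2$, where
\[ \psi_j=\eta_hZ_{j,h}\dots\eta_0Z_{j,0}.\bigvee_v\Bigl((\mathbf x=v)\land\bigwedge_{G\in\Gamma_j}G^v\Bigr). \]

Given a model, $\exists$ maintains a state with $\mathbf x=v$ at which the bodies of both $\psi_j$ are winning in the model-checking game. Her positional strategy there provides sets $U_p$ for all variables of $\Gamma$. When $\forall$ chooses $e$, Lemma~\ref{lem:force} gives a state that satisfies $f_{\Delta_e}$ and lies in both $U_{p_{e,1}}$ and $U_{p_{e,2}}$. It encodes a vertex of $\Next_e(v)$, to which she moves. For each $j$, the model-checking play continues through $Z_{j,\Omega_j(v)}$ to the body of $\psi_j$ at that state. She wins both plays, so both parity conditions hold.

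Conversely, given a winning strategy, take as states the pairs $(\theta,\pi)$ of a face and a finite play following the strategy. At $(\theta,\pi)$ we make $f_\theta$ true and let $\mathbf x$ encode the last vertex of $\pi$. Put $\gamma(\theta,\pi)=Tg(t)$ with $t$ as before, where $g(\Delta_e)$ is $\Delta_e$ paired with the extension of $\pi$ by $e$ and her answer, and $g(\vartheta)=(\vartheta,\pi)$ for the other faces. In the model-checking game she chooses the true propositional alternatives and the sets $U_p=\{g(\vartheta)\mid p\in\vartheta\}$. She wins all finite plays. An infinite play in $\psi_j$ unfolds the variables $Z_{j,\Omega_j(v)}$ along a play that follows her strategy, so she wins it too.
\end{proof}

\section{Complexity}

The upper and lower bounds now combine to give the classification.

\begin{thm}\label{thm:main}
Let $T$ be a structure whose one-step problem is in NP.
\begin{enumerate}
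\item If $w$ is bounded and $b\le1$, then $\Sat(T)$ is NP-complete.
\item If $w$ is bounded and $b(n)\ge2$ for some $n$, then $\Sat(T)$ is in $\Pi^p_2$ and is both NP-hard and coNP-hard.
\item If $w$ is unbounded and $b$ is bounded, then $\Sat(T)$ is in \PSP{}, and every language in NL reduces to it in time $O(n^5)$.
\item If $b$ is unbounded, then every language in P reduces to $\Sat(T)$ in time $O(n^5)$. In particular, $\Sat(T)\notin\mathrm P$.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower} with Proposition~\ref{prop:conp}. If $\Sat(T)$ were decidable in time $O(n^a)$ in case (4), then all of P would be decidable in time $O(n^{5a})$, contrary to the time hierarchy theorem.
\end{proof}

To read this as a set of exact criteria we need complexity assumptions. We use $\mathrm{NP}\ne\mathrm{coNP}$ and the following two, which play the role of $\mathrm{FPT}\ne\mathrm{W}[1]$ in \cite{Gro}:
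\begin{itemize}
\item[(A)] there are no $j,c$ with $\mathrm{NL}\subseteq\Sigma_j\text{-}\mathrm{TIME}(n^c)$;
\item[(B)] there is no $c$ with $\mathrm P\subseteq\mathrm{DSPACE}(n^c)$.
\end{itemize}
Both are unproved, and we do not know how to derive them from separations of the standard classes. Composing reductions with a hypothetical algorithm gives the next statement at once.

\begin{cor}\label{cor:exact}
Under these assumptions and the hypothesis of Theorem~\ref{thm:main}, $\Sat(T)$ is in NP iff $w$ is bounded and $b\le1$. It is in the polynomial hierarchy iff $w$ is bounded, and it is in \PSP{} iff $b$ is bounded.
\end{cor}

The tightness of the \EXP{} bound depends on how fast $b$ grows. The hypothesis on minimal supports below is a form of the one-step polysize model property of \cite{SP08}.

\begin{cor}\label{cor:growth}
Suppose that the one-step problem is in \PSP{} and that minimal supports have polynomially many faces. If $b(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$, then $\Sat(T)$ is \EXP-hard under reductions with polynomial advice. If $b(n)=n^{o(1)}$, then $\Sat(T)$ is decidable in space $O(2^{n^\varepsilon})$ for every $\varepsilon>0$. It is then not \EXP-hard unless every language in \EXP{} has this property.
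\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:lower}(2) and Theorem~\ref{thm:upper}(1).
\end{proof}

The same invariant controls the logic without fixpoints. In the next statement we count repeated subformulas only once.

\begin{cor}
The fixpoint-free logic of $T$ has the polynomial model property iff $b$ is bounded. In that case it is NP-complete, provided that the one-step problem is in NP. If forks can be constructed in polynomial time, it is \PSP-hard.
\end{cor}
\begin{proof}
The games work unchanged with shared subformulas, and there are no bad traces. If $b$ is bounded, a winning strategy therefore amounts to one spine for each member of a set of narrow positions that contains $\{p_0\}$ and is closed under exits. Spines have length $O(n)$, as modal depth decreases along them. These data have polynomial size. In the model construction of Theorem~\ref{thm:game} we may use the stages of the spines as states, in place of plays.

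For the other claims, replace the fixpoint in Proposition~\ref{prop:simulate} by its $i$-th approximant from $\top$. This multiplies the size by $i$. By the same proof, with induction on $i$, the formula is satisfiable iff the register game can be continued for $i$ rounds. Simulating alternating polynomial time gives \PSP-hardness. If $b$ is unbounded, fix a fork of width $k$, let $\Step_e$ shift the bit $e$ into the configuration, and take $i=km$. The formula is satisfiable and has size $O(4^mm^2)$, while each of its models realises all $2^{km}$ configurations. As $k$ is arbitrary, no polynomial bounds the size of models.
\end{proof}

\begin{exa}
\begin{enumerate}
\item By Example~\ref{ex:width}, the modal $\mu$-calculus is \EXP-hard, the linear-time $\mu$-calculus and the $\mu$-calculus of $\Mon^c$ are \PSP-complete, and the monotone $\mu$-calculus falls under case (2) of Theorem~\ref{thm:main}.

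\item Consider coalition logic over a fixed set $N$ of agents, restricted to a nonempty set of coalitions other than $\emptyset$ and $N$. The complete one-step rules $(C_1)$ and $(C_2)$ of \cite{CKP} then say the following. A set of faces supports $\Gamma$ iff, for all $[C_1]p_1,\dots,[C_i]p_i\in\Gamma$ with pairwise disjoint coalitions, some face contains $p_1,\dots,p_i$, and some face contains $p_1,\dots,p_i,q$ whenever also $\overline{[C]}q\in\Gamma$ and $C_1,\dots,C_i\subseteq C$. So the one-step problem is in P and $w\le|N|+1$. The sequent $\{[C]p,\overline{[C]}q_0,\overline{[C]}q_1\}$ shows that $b\not\le1$. Hence the $\mu$-calculus is in $\Pi^p_2$ and coNP-hard. The \EXP-hardness of the full logic is thus due entirely to the two trivial coalitions.

\item Consider the probabilistic $\mu$-calculus with the single operator $\langle g/h\rangle$ and its dual, where $0<g<h$. For each $g$-element set $I\subseteq\{1,\dots,h\}$, let $\Gamma$ contain $k$ formulas $\langle g/h\rangle p_{I,1},\dots,\langle g/h\rangle p_{I,k}$. Let $F_i=\{p_{I,j}\mid i\in I\}$. The uniform distribution shows that $\{F_1,\dots,F_h\}$ is a support. Each $F_i$ contains exactly a fraction $g/h$ of the variables. By averaging, a distribution on subsets of the $F_i$ that satisfies $\Gamma$ is concentrated on the $F_i$ themselves, and gives each $I$ mass exactly $g/h$. It is therefore uniform, and the support is minimal. We obtain forks in polynomial time, so the logic is \EXP-hard, and it is in \EXP{} by \cite{HS24}.

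\item Intermediate growth occurs with two operators. Put $g(m)=\lceil\log_2(m+4)\rceil$. Let $TX$ consist of the pairs $(\alpha,\beta)$ of upward closed families of nonempty subsets of $X$ such that, whenever $\beta$ has $m$ pairwise disjoint members, any $g(m)$ members of $\alpha$ have a common point. This is a subfunctor of $\Mon\times\Mon$, with operators $\Box_\alpha$ and $\Box_\beta$. As for $\Mon$, it suffices to test the families generated by the boxed variables. The test takes polynomial space and involves at most $g(n)$ variables of a face at a time, so $w(n)\le g(n)$. On the other hand, take $m$ formulas $\Box_\beta z_i$ and $g(m)+1$ formulas $\Box_\alpha p_j$. The singletons $\{z_i\}$ and all $g(m)$-element sets of the $p_j$ form a minimal support, so $b$ is unbounded. Thus $\Sat(T)$ is decidable in quasi-polynomial space. It is not in P, and under (B) it is not in \PSP{}.
\end{enumerate}
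\end{exa}

\section{Monads}

We finally show that logics like the last one do not arise when transitions can be composed. In this section $T$ is a monad and $\Lambda$ is a finite set of unary operators. For a finite set $I$, we call $t\in TI$ a \emph{term} with variables $I$. For each $s\in\Lambda^\pm$ it defines a monotone function $t_s:2^I\to2$, where $t_s(a)=1$ iff $t\in\sem s_I(a)$.

We assume that the operators are \emph{compatible} with the monad. This means that units define projections, and that substitution of terms by Kleisli extension defines composition of functions. It is the case if the liftings correspond to monad morphisms into the neighbourhood monad, as in coalgebraic dynamic logic \cite{HK}, and it passes from operators to their duals. All structures of Example~\ref{ex:width} are of this kind. We make no computability assumption on $T$.

For nonempty $S\subseteq\Lambda^\pm$, let $T_S$ be the class of terms with $t_s(1,\dots,1)=1$ for all $s\in S$. It contains the units and is closed under substitution.

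\begin{defi}
Let $t\in T_S$ have variables $I$. A set $J\subseteq I$ is \emph{sufficient} for $(S,t)$ if there are $K\ge1$ and a term $t'$ with variables $x_i$ ($i\in J$) and $y_{i,l}$ ($i\in I\setminus J$, $l\le K$) such that for all $s\in S$, all $a$ with $t_s(a)=1$, and all $j\le K$,
\begin{equation}\label{eq:suff}
t'_s=1\quad\text{at}\quad x_i=a_i,\quad y_{i,j}=0,\quad y_{i,l}=a_i\ \ (l\ne j).
\end{equation}
The \emph{rank} of $T$ is the supremum, over all $(S,t)$, of the least size of a sufficient set.
\end{defi}

Informally, the successors outside $J$ can be split into copies that each drop a share of their obligations. The set $I$ is always sufficient. By monotonicity, supersets of sufficient sets are sufficient, and $K$ can be increased by adding dummy variables.

\begin{thm}\label{thm:monad}
Let $T$ be a monad with finitely many compatible unary operators. Then $\Sat(T)$ is in $\Pi^p_2$ if $T$ has rank $0$, is \PSP-complete if $T$ has rank $1$, and is \EXP-hard otherwise.
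\end{thm}
\begin{proof}
\emph{Hardness.} Fix $(S,t)$ and a sufficient set $J$ of least size. Let $\Gamma_K$ consist of the formulas $s(p_{s,a,j})$ for $s\in S$, $t_s(a)=1$ and $j\le K$. Let $R_j$ be the set of variables with last index $j$, and let $F_i=\{p_{s,a,j}\mid a_i=1\}$. For any $J'\subseteq I$, a term satisfying \eqref{eq:suff} for $J'$ and $K$ exists iff
\[ \Theta_{J',K}=\{F_i\mid i\in J'\}\cup\{F_i\setminus R_j\mid i\notin J',\ j\le K\} \]
supports $\Gamma_K$. So for large $K$, the set $\Theta_{J,K}$ is a support, while $\Theta_{J\setminus\{e\},K}$ is not for any $e\in J$. In particular, the faces $F_e$ with $e\in J$ are distinct. Putting $\Delta_e=F_e$ and $\Delta_{e,j}=F_e\cap R_j$ gives a pipe of width $K$ if $|J|\ge1$, and a fork if $|J|\ge2$. These can be written down in time polynomial in $K$, so Theorem~\ref{thm:lower}(2) applies.

\emph{Membership.} Suppose that the rank is at most $1$, and fix $S$. A variable is an \emph{$s$-veto} of a term $t$ if $t_s=0$ when this variable is $0$ and all others are $1$. Let $S_1$ be the set of $s\in S$ such that every term in $T_S$ has an $s$-veto.

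Substituting disjoint copies of one term in $T_S$ for the variables of another gives a term that has no $s$-veto as soon as one of the two has none. Hence there is a single $v\in T_S$ with no $s$-veto for any $s\in S\setminus S_1$, and we may assume that it has at least one variable. Some singleton $\{i\}$ is sufficient for $(S,v)$. In the corresponding term we identify all variables $y_{i',l}$ with the same $l$, and obtain $u(x;y_1,\dots,y_K)\in T_S$. We apply \eqref{eq:suff} to $a=(1,\dots,1)$ and, for $s\notin S_1$, to the tuple whose only zero is at $i$. For every tuple $\mathbf y$ with at most one zero, this gives
\begin{equation}\label{eq:nu}
u_s(1;\mathbf y)=1\quad(s\in S),\qquad u_s(0;\mathbf y)=1\quad(s\in S\setminus S_1).
\end{equation}

Let $\Gamma$ be a modal sequent whose set of operators is $S$, and put $\Delta=\{p\mid s(p)\in\Gamma,\ s\in S_1\}$. We claim that a nonempty $\Theta$ supports $\Gamma$ iff
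\begin{itemize}
\item[(i)] $\Delta$ is contained in some $\theta\in\Theta$, and
\item[(ii)] every subset of $\Gamma$ with fewer than $K$ formulas is satisfied by a term in $T_S\cap T\Theta$.
\end{itemize}
Suppose that $t\in T\Theta$ satisfies $\Gamma$. Then $t\in T_S$ by monotonicity, which gives (ii). Some singleton $\{\theta\}$ is sufficient for $(S,t)$, with a term $t'$. By \eqref{eq:suff} for $a=(1,\dots,1)$, we have $t'\in T_S$, and no $y$-variable is a veto of $t'$. So $x_\theta$ is an $s$-veto for every $s\in S_1$. By \eqref{eq:suff} again, $t_s(a)=1$ implies $a_\theta=1$ for these $s$, which gives (i).

For the converse, we show by induction on size that every $\Gamma'\subseteq\Gamma$ is satisfied by a term in $T_S\cap T\Theta$. If $\Gamma'$ contains distinct formulas $G_1,\dots,G_K$, let $t^j$ satisfy $\Gamma'\setminus\{G_j\}$. Each formula of $\Gamma'$ is violated by at most one $t^j$. By (i) and \eqref{eq:nu}, the term $u(\theta;t^1,\dots,t^K)$ satisfies $\Gamma'$. This proves the claim.

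Each instance of (ii) depends only on the intersections of the faces with fewer than $K$ variables, and so is decided by a finite table. Whether the empty set supports $\Gamma$ depends only on $S$, and the empty sequent is trivial. As there are finitely many $S$, the one-step problem is in P.

Moreover, a nonempty support $\Theta$ lies above the support consisting of $\Delta$ and all subsets of faces of $\Theta$ with fewer than $K$ elements. So in a minimal support, every face other than $\Delta$ has fewer than $K$ elements, and $b$ is bounded. If the rank is $0$, then $\emptyset$ is sufficient for the unit. This gives a term in $T_S$ without vetoes, so $S_1$ and $\Delta$ are empty, and $w$ is bounded. Theorem~\ref{thm:upper} completes the proof.
\end{proof}

\section{Conclusions}

We have classified coalgebraic $\mu$-calculi by two properties of their one-step logics. Bounded width places satisfiability in the polynomial hierarchy, and bounded branching width places it in \PSP{}. When either fails, the corresponding form of space-bounded computation can be simulated with a single greatest fixpoint. The generic \EXP{} bound of \cite{CKP,HS24} is thus tight whenever two successors can be forced, efficiently, to carry polynomially many obligations each. For monads with compatible modalities, the only alternatives to \EXP-hardness are \PSP-completeness and membership in $\Pi^p_2$.

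Three questions remain. We have not determined the finer structure of the second class, between coNP-hardness and $\Pi^p_2$. Our upper bounds use bounded arity, although the channel constructions do not. Finally, it would be useful to know whether the rank of a finitely presented monad can be computed.

\end{document}
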